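# Which Lévy bond markets are complete? Finite entropy and the Müntz condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barski and Zabczyk proved that a Heath–Jarrow–Morton (HJM) bond market is incomplete if its Lévy measure has a nonzero concentration point and its jump coefficient is differentiable in the jump size. We replace this sufficient condition by a necessary and sufficient one, for measure-valued portfolios and with no regularity in the jump size. We then show that a Lévy process drives some complete model of their class if and only if its Lévy measure is finite, purely atomic and of finite Shannon entropy. For the standard models $df=\alpha\,dt+\sigma\,dZ$, completeness is governed by the Müntz condition on the jump sizes and by an explicit threshold. In particular, there are complete Ho–Lee markets with infinitely many jump sizes.

## 1. Previous results

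Barski and Zabczyk [1] study an HJM market driven by a Wiener process and a Poisson measure with Lévy measure $\nu$. Portfolios are summable combinations of bonds with maturities in a countable dense set. They prove the following.

* If $\nu$ has finite support and a linear independence condition holds, every integrable claim is replicable (Theorem 4.8).
* If $\nu$ has a concentration point $x_0\ne0$, and the jump coefficient $\gamma(t,x,T)$ is differentiable in $x$ with a local integrable bound on the derivative, some bounded claim is not replicable (Theorem 4.13, the main theorem). A concentration point is a point surrounded by a sequence of disjoint shrinking annuli of positive measure.
* For infinite discrete support, incompleteness holds under several further conditions, mostly only for square integrable claims (Theorems 4.14–4.17).

Barski [2, Theorem 4.4] proved the concentration point theorem for $df=\alpha\,dt+\sigma\,dZ$ when the physical measure is not a martingale measure. These are the strongest results on exact replication in this setting that I know. The monograph [3] also treats the subject, but I did not have access to its full text.

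Björk, Di Masi, Kabanov and Runggaldier [4, 5] introduced measure-valued portfolios and showed that uniqueness of the martingale measure is equivalent to *approximate* completeness. They also identified compactness of the hedging operator as an obstruction to exact completeness when the mark space is infinite; see the account in [6]. Exact completeness can be restored by admitting unbounded functionals as portfolios [7], which has serious drawbacks [6].

These works suggest that an infinite support always forces incompleteness. We show that it does not, and we locate the boundary. Compactness alone cannot decide the question, because the embedding $L^\infty(\nu)\to L^2(\nu)$ is itself compact when $\nu$ is finite and purely atomic.

## 2. Setting and new results

### The model

Maturities lie in $I=[0,T^*]$, and $J\subset I$ is countable and dense. Trading stops at a time $\tau\in(0,T^*]$; in [1], $\tau=T^*$. We write $\|\cdot\|$ for the supremum norm of a function and the total variation norm of a measure.

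Let $Z$ be a real Lévy process under $P$, with its augmented natural filtration. Its Gaussian part is $\varsigma W$, its jump measure is $N$, and its Lévy measure is $\nu$. If $\varsigma=0$, omit every term and coordinate belonging to $W$. We write $z=(\omega,t)$, and "a.e." refers to $m=P\otimes dt$ on the predictable $\sigma$-field of $\Omega\times[0,\tau]$.

Fix a martingale measure $Q\sim P$. We use two standard facts ([8]; [2, Sections 2–3]).

* Under $Q$, a drift turns $W$ into a Wiener process $W^Q$. The compensator of $N$ is $\rho(t,x)\nu(dx)dt$, where $\rho>0$ and $\iint |\rho-1|^2\wedge|\rho-1|\,d\nu\,dt<\infty$ a.s. Denote the compensated measure by $\tilde N^Q$.
* Call a predictable pair $(\phi,\psi)$ *integrable* if $\int\phi^2dt+\iint(\psi^2\wedge|\psi|)\rho\,d\nu\,dt<\infty$ a.s. Every $Q$-local martingale starting at $0$ equals $\int\phi\,dW^Q+\iint\psi\,d\tilde N^Q$ for an integrable pair, unique up to null sets.

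The discounted bond prices $\hat P(t,T)=\exp(-\int_0^Tf(t,s)ds)$ satisfy
$$
d\hat P(t,T)=\hat P(t-,T)\Big(S(t,T)\,dW^Q_t+\int H(t,x,T)\,\tilde N^Q(dt,dx)\Big),\tag{1}
$$
where
$$
H=e^G-1,\qquad G(t,x,T)=-\int_0^T\gamma(t,x,s)\,ds .
$$
As in [1], forward rate coefficients vanish for $T<t$, and $\hat P(t-,\cdot)>0$, $S(t,\cdot)$, $G(t,x,\cdot)$ are predictable with values in $C(I)$. Our only further assumption is
$$
V(t,x):=\int_I|\gamma(t,x,T)|\,dT<\infty,\qquad \int \big(V(t,x)^2\wedge1\big)\,\nu(dx)<\infty\quad\text{a.e.}\tag{2}
$$
This covers the following two classes.

* **BZ models**, the class of [1]. Here $Q=P$ and $df=\alpha\,dt+\sigma\,dW+\int\gamma\,N(dt,dx)$, with $\iint(|\alpha|+\sigma^2)\,dT\,dt+\iint V\,d\nu\,dt<\infty$ a.s.
* **Linear models**, as in [2]. Here $df=\alpha\,dt+\sigma\,dZ$. With $U(t,T)=-\int_0^T\sigma(t,s)ds$, we have $S=\varsigma U$, $G=xU$ and $V=|x|\int_I|\sigma|\,dT$.

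Let $\mathcal K$ be either the space $\mathcal M$ of finite signed measures on $I$ or its subspace $\ell^1=\ell^1(J)$. A strategy is a weak\*-predictable $\mathcal K$-valued process $\varphi$. We describe it by $\mu=\hat P(t-,\cdot)\varphi$, which also ranges over all such processes.

The *exposure* of $\mu$ is the pair $(\langle\mu,S\rangle,\langle\mu,H\rangle)$. As in [1], a strategy is *admissible* if its exposure is integrable and the resulting stochastic integral, the gains process, is a $Q$-martingale.

The market is **$(\mathcal K,p)$-complete** if every $X\in L^p(\mathcal F_\tau)$ is a constant plus the terminal gain of an admissible $\mathcal K$-valued strategy. For $p=\infty$ the measure $Q$ is arbitrary. **For $1\le p<\infty$ we assume $Q=P$.** The weakest of these properties is $(\mathcal M,\infty)$-completeness and the strongest is $(\ell^1,1)$-completeness.

For a purely atomic measure $\nu=\sum_{i\ge1}\nu_i\delta_{x_i}$ with $\nu_i>0$, write $H_i=H(z,x_i,\cdot)$, and similarly $G_i$ and $V_i$.

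### General models

**Theorem 1.** *Let $1\le p\le\infty$ and $1/p+1/q=1$. The market is $(\mathcal M,p)$-complete if and only if $\nu$ is finite and purely atomic and, for a.e. $z$, there is $C(z)<\infty$ such that*
$$
\|\beta\|_{\ell^q}\le C(z)\Big\|\beta_0S+\sum_{i\ge1}\beta_i\nu_i^{1/p}H_i\Big\|\quad\text{for all finitely supported }\beta. \tag{3}
$$

**Corollary 2.**

*(a) If the market is $(\mathcal M,\infty)$-complete, then for a.e. $z$ there is $C'(z)$ with $\#\{i:V_i\le v\}\le C'(z)e^{3v}$ for all $v\ge0$.*

*(b) If it is $(\ell^1,\infty)$-complete and there are infinitely many atoms, then $\max_TG_i(T)\to+\infty$ a.e.*

*(c) If forward rates are nonnegative, each completeness property above is equivalent to the following: $\nu$ has finite support and $S,H_1,\dots,H_n$ are a.e. linearly independent.*

Thus the market is incomplete as soon as $V(z,\cdot)$ is bounded near a concentration point, for a set of $z$ of positive measure. This contains [1, Theorem 4.13] and [2, Theorem 4.4]. If $\nu$ is infinite or not purely atomic, even this boundedness is unnecessary. Part (b) contains Theorems 4.14–4.16 of [1] and gives a *bounded* nonreplicable claim in each.

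**Theorem 3.** *For a Lévy process $Z$, the following are equivalent.*

*(i) Some BZ model driven by $Z$ is $(\mathcal M,\infty)$-complete.*

*(ii) Some BZ model driven by $Z$, with deterministic coefficients, is $(\ell^1,1)$-complete.*

*(iii) $\nu$ is finite and purely atomic, and $\sum_i\nu_i|\log\nu_i|<\infty$.*

The positions of the atoms play no role. In particular, complete models with concentration points exist, so the main theorem of [1] cannot hold without some hypothesis on $\gamma$.

### Linear models

Let $\Lambda$ be the set of atoms of $\nu$, let $\Lambda_\pm=\{x\in\Lambda:\pm x>0\}$, and put $\nu_x=\nu(\{x\})$. The Müntz condition is
$$
\nu\text{ is purely atomic and }\sum_{x\in\Lambda}\frac1{|x|}<\infty. \tag{M}
$$
It implies that $\nu$ is finite. Call a sign $\pm$ *active* if $\Lambda_\pm$ is infinite. Put
$$
D(x)=\prod_{y\in\Lambda\setminus\{x\},\ xy>0}\Big|\frac{x-y}{x+y}\Big|\qquad(x\in\Lambda).
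$$
Under (M), define for each active sign
$$
c_\pm(p)=\limsup_{x\in\Lambda_\pm,\ |x|\to\infty}\ \frac1{|x|}\log\frac1{D(x)\,\nu_x^{1/p}}\in[0,\infty].
$$
Finally, let $u_\pm(z)=\max_T(\pm U(z,T))\ge0$.

**Theorem 4.** *Consider a linear model in which $\nu$ has infinite support, and let $1\le p\le\infty$.*

*(a) If the market is $(\mathcal M,p)$-complete, then (M) holds, and for each active sign $u_\pm>0$ and $u_\pm\ge c_\pm(p)$ a.e.*

*(b) If (M) holds and $u_\pm>c_\pm(p)$ a.e. for each active sign, then the market is $(\ell^1,p)$-complete.*

Theorem 4 leaves undecided only the case where $u_\pm=c_\pm(p)>0$ on a set of positive measure. Criterion (3) still applies there to measure-valued portfolios. This case does not arise for Ho–Lee or Vasiček volatilities.

**Corollary 5.** *Let $\sigma(t,T)=\sigma_0(T-t)$ for $T\ge t$, where $\sigma_0$ is a positive continuous function, and let $\nu$ have infinite support. Then $(\mathcal M,p)$-completeness and $(\ell^1,p)$-completeness are both equivalent to*
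$$
\text{(M)},\qquad \Lambda_+\text{ is finite},\qquad c_-(p)\le\int_0^{T^*-\tau}\sigma_0(s)\,ds .
$$

This follows from Theorem 4, because $u_+=0$ and $u_-(t)=\int_0^{T^*-t}\sigma_0$ is continuous and strictly decreasing.

**Example.** Take $\sigma_0=1$ and $\nu=\sum_{n\ge1}e^{-\theta n^2}\delta_{-n^2}$ with $\theta>T^*$. Take the HJM drift that makes $P$ a martingale measure. This model is both linear and BZ. Euler's products for $\sin$ and $\sinh$ give $D(-n^2)=\pi n/\sinh\pi n$, so $c_-(p)=\theta/p$. The market is therefore $(\ell^1,p)$-complete exactly when $\tau\le T^*-\theta/p$.

In particular, **every bounded claim is replicable in the sense of [1], with $\tau=T^*$, although the support of $\nu$ is infinite.** If $n^2$ is replaced by $n$, then (M) fails and some bounded claim is not replicable.

**Sources of the methods.** The Hahn–Banach moment criterion and the stopping argument come from [1]. Lemma 8 is an elementary form of the random sign arguments used for Sidon sets. Lemma 9 uses classical techniques for exponential sums, due to Schwartz, Leont'ev, Luxemburg–Korevaar and Fattorini–Russell; see [9–11]. The threshold $c_\pm(p)$ is modelled on the minimal control time of [12], which involves Bernstein's condensation index.

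## 3. Three lemmas

We use the measurable selection theorem [13, Chapter III] in the following form. Let $Y$ be a standard Borel space and let $\Gamma\subset(\Omega\times[0,\tau])\times Y$ be product measurable. Then the projection of $\Gamma$ is measurable for the completion of $m$, and there is a predictable $y$ with $(z,y(z))\in\Gamma$ for a.e. $z$ in that projection. The spaces $\ell^1$, $\mathcal M$ with its weak\* Borel sets, and the unit ball of $\ell^p$ as a subset of $\mathbb R^{\mathbb N}$ are standard Borel.

**Lemma 6.**

*(a) Suppose the market is $(\mathcal K,\infty)$-complete. Every predictable pair with $|\phi|,|\psi|\le1$ and $\sup_z\int\psi^2d\nu<\infty$ is a.e. the exposure of a $\mathcal K$-valued strategy.*

*(b) Suppose the market is $(\mathcal K,p)$-complete, $p<\infty$, and $\nu$ is finite. The same conclusion holds whenever $|\phi|\le1$ and $\|\psi(z,\cdot)\|_{L^p(\nu)}\le1$.*

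*(c) Suppose $\nu$ is finite and purely atomic. If, for a.e. $z$, every element of $\mathbb R\times L^p(\nu)$ is the exposure at $z$ of some $\mu\in\mathcal K$, then the market is $(\mathcal K,p)$-complete.*

*Proof.* (a) The pair is integrable, since $\rho\le2+(|\rho-1|^2\wedge|\rho-1|)$. Its integral $L$ has jumps bounded by $1$. With $\tau_n=\inf\{t:|L_t|\ge n\}\wedge\tau$, the process $L^{\tau_n}$ is a bounded martingale. An admissible strategy replicating $L_{\tau_n}$ has gains process $L^{\tau_n}$, because both processes are martingales. By uniqueness of the representation, its exposure is $(\phi,\psi)$ on $[0,\tau_n]$. Almost surely $\tau_n=\tau$ for large $n$, so we can paste these strategies together.

(b) Let $\tau_n$ be the minimum of $\tau$ and the $n$th jump time of $Z$. Then
$$
E\Big(\int_0^{\tau_n}\!\!\int|\psi|\,dN\Big)^p\le n^{p-1}E\int_0^{\tau_n}\!\!\int|\psi|^p\,dN\le n^{p-1}\tau .
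$$
The compensator $\iint|\psi|\,d\nu\,dt$ is bounded, and the Wiener integral has all moments. So $L^{\tau_n}$ is an $L^p$ martingale, and we conclude as in (a).

(c) Let $X\in L^p$, and let $(\phi,\psi)$ represent $L_t=E_Q[X\mid\mathcal F_t]$. We claim that $\psi(z,\cdot)\in L^p(\nu)$ a.e.

For $p=1$, this follows from integrability of the pair and finiteness of $\nu$. For $p=\infty$, the predictable set $\{|\psi|>2\|X\|_\infty\}$ is not charged by $N$, so it is null for the compensator. For $1<p<\infty$, take $\tau_n$ as in (b). Doob's inequality gives
$$
E\int_0^{\tau_n}\!\!\int|\psi|^p\,d\nu\,dt=E\sum_{t\le\tau_n}|\Delta L_t|^p\le n2^pE\sup_t|L_t|^p<\infty .
$$
This proves the claim.

The countably many equations $\langle\mu,S\rangle=\phi(z)$ and $\langle\mu,H_i\rangle=\psi(z,x_i)$ define a measurable set of pairs $(z,\mu)$, whose sections are a.e. nonempty. A measurable selection has gains process $L-L_0$. It is therefore admissible and replicates $X$. ∎

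**Lemma 7.** *Let $(h_j)$ be a countable family in $C(I)$.*

*(a) The system $\langle\mu,h_j\rangle=y_j$ has a solution $\mu\in\mathcal M$ for every $y\in\ell^p$ if and only if, for some $C$,*
$$
\|\beta\|_{\ell^q}\le C\Big\|\sum_j\beta_jh_j\Big\|\quad\text{for all finitely supported }\beta. \tag{4}
$$
*In that case one can take $\|\mu\|\le C\|y\|_{\ell^p}$.*

*(b) Let the $h_j$ depend predictably on $z$. Suppose that, for every predictable $y$ with $\|y\|_{\ell^p}\le1$, the system is solvable for a.e. $z$. Then (4) holds for a.e. $z$, with $C=C(z)$.*

*Proof.* By Hahn–Banach, the system has a solution of norm at most $n$ if and only if
$$
\Big|\sum\beta_jy_j\Big|\le n\Big\|\sum\beta_jh_j\Big\|\tag{5}
$$
for all finitely supported $\beta$. It suffices to test rational $\beta$.

Hölder's inequality now shows that (4) is sufficient and gives the norm bound. Conversely, solvability for all $y$ makes $\{\beta:\|\sum\beta_jh_j\|\le1\}$ a pointwise bounded set of functionals on $\ell^p$. The uniform boundedness principle gives (4).

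For (b), condition (5) shows that the set of $(z,y)$ with $\|y\|_{\ell^p}\le1$ for which the system is unsolvable is product measurable. If its projection had positive measure, a measurable selection would contradict the hypothesis. Now apply (a). ∎

**Lemma 8.** *Let $h_1,\dots,h_n$ be continuous functions on a compact interval. Suppose they vanish at a common endpoint and each has total variation at most $L$. If $\|\sum_j\epsilon_jh_j\|\ge n/C$ for all $\epsilon\in\{\pm1\}^n$, then $n\le(2CL)^3$.*

*Proof.* Assume the common endpoint is the left one, $s_0$. Let $v(s)$ be the sum of the variations of the $h_j$ on $[s_0,s]$. The function $v$ is continuous, nondecreasing and at most $nL$. Choose $s_k$ with $v(s_k)=kn/(2C)$ for $1\le k\le r$, where $r=\lfloor 2C\max v/n\rfloor\le2CL$.

Put $h_\epsilon=\sum\epsilon_jh_j$. For every $s$ there is $k\in\{0,\dots,r\}$ with
$$
|h_\epsilon(s)-h_\epsilon(s_k)|\le|v(s)-v(s_k)|\le n/(2C).
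$$
Since $h_\epsilon(s_0)=0$, it follows that $\sum_{k=1}^rh_\epsilon(s_k)^2\ge n^2/(4C^2)$. Averaging over $\epsilon$ and using $|h_j|\le L$ gives
$$
\frac{n^2}{4C^2}\le rnL^2\le2CL^3n .\qquad∎
$$

We shall combine this lemma with the estimate
$$
\operatorname{Var}H(z,x,\cdot)\le\int_I|\gamma(z,x,T)|\,e^{\int_0^T|\gamma(z,x,s)|ds}\,dT=e^{V(z,x)}-1. \tag{6}
$$

## 4. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Sufficiency follows from Lemma 7(a), with $h_0=S$ and $h_i=\nu_i^{1/p}H_i$, and from Lemma 6(c).

Suppose now that the market is $(\mathcal M,p)$-complete. It is then $(\mathcal M,\infty)$-complete.

*Step 1: $\nu$ is purely atomic.* Suppose not. For every $x$ there is an integer $v$ with
$$
m\{z:V(z,x)\le v\}\ge\tau/2 .
$$
Hence a single $v$ works for all $x$ in some Borel set $A$ that contains no atoms and has $0<\nu(A)<\infty$. Split $A$ into infinitely many disjoint Borel sets $A_j$ of positive measure.

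Let $n_j(z)$ be the least integer $n\ge0$ for which $\{x\in A_j:V(z,x)\le n\}$ has positive $\nu$-measure. Let $h_j(z)\in C(I)$ be the $\nu$-average of $H(z,x,\cdot)$ over that set. Both $n_j$ and $h_j$ are predictable. The function $h_j$ vanishes at $T=0$, and $\operatorname{Var}h_j\le e^{n_j}$ by (6).

By Fubini's theorem, $m\{n_j\le v\}\ge\tau/2$ for each $j$. Therefore
$$
m\{z:n_j(z)\le v\text{ for infinitely many }j\}\ge\tau/2. \tag{7}
$$

Given a predictable $y$ with $\|y\|_{\ell^\infty}\le1$, apply Lemma 6(a) to $\phi=0$ and $\psi=\sum_jy_j1_{A_j}$. Averaging the resulting identity in $x$ gives $\langle\mu,h_j\rangle=y_j$ a.e. By Lemma 7(b), the family $(h_j)$ satisfies (4) with $q=1$ a.e. Lemma 8 then shows that a.e. only finitely many $j$ have $n_j\le v$. This contradicts (7).

*Step 2: $\nu$ is finite.* Put $d_i=\min(1,\nu_i^{-1/2})$. If $\|y\|_{\ell^1}\le1$, then $\psi(x_i)=d_iy_i$ satisfies $|\psi|\le1$ and $\int\psi^2d\nu\le1$. Apply Lemma 6(a), and then Lemma 7(b) with $p=1$ and $h_i=H_i/d_i$. For a.e. $z$ we obtain $C\ge1$ such that $d_i\le C\|H_i\|$ for all $i$. By (2) and (6),
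$$
\sum_i\min(\nu_i,1)=\sum_i\nu_id_i^2\le C^2\sum_i\nu_i(\|H_i\|^2\wedge1)\le4C^2\int(V^2\wedge1)\,d\nu<\infty .
$$
Each $\nu_i$ is finite, so $\sum\nu_i<\infty$.

*Step 3: inequality (3).* For a predictable $y$ with $\|y\|_{\ell^p}\le1$, apply Lemma 6(a) or (b) to $\phi=y_0$ and $\psi(x_i)=\nu_i^{-1/p}y_i$. Lemma 7(b) gives (3). ∎

**Proof of Corollary 2.** (a) Combine (3) for $p=\infty$ with (6) and Lemma 8. This gives $C'=(2C)^3$.

(b) Suppose the conclusion fails. Since $\|H_i\|\le\exp(\max G_i)$, there are $R>0$ and a predictable set $\Gamma$ of positive measure on which $\|H_i\|\le R$ for infinitely many $i$. Enumerate these indices predictably as $i_1(z)<i_2(z)<\cdots$.

For each $\epsilon\in\{\pm1\}^{\mathbb N}$, Lemma 6(a) gives an $\ell^1$-valued strategy $\mu^\epsilon$ with $\langle\mu^\epsilon,H_{i_k}\rangle=\epsilon_k$ for all $k$, a.e. on $\Gamma$. For $\epsilon\ne\epsilon'$ we then have $\|\mu^\epsilon-\mu^{\epsilon'}\|\ge2/R$ a.e. on $\Gamma$.

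Cover $\ell^1$ by countably many open balls of radius $1/R$. For one of these balls $O$, uncountably many of the sets $\{z\in\Gamma:\mu^\epsilon(z)\in O\}$ have positive measure. They are pairwise disjoint up to null sets. This is impossible because $m$ is finite.

(c) Assume $(\mathcal M,\infty)$-completeness. The curves $\hat P(t,\cdot)$ and $\hat P(t-,\cdot)$ are positive, nonincreasing, and equal to $1$ at $T=0$. After a jump of size $x_i$, the curve is $\hat P(t-,\cdot)e^{G_i}$. So the predictable set on which this last function fails to be nonincreasing is not charged by $N(dt,\{x_i\})$, and is therefore $m$-null.

It follows that a.e. each function $\hat P(t-,\cdot)H_i$ has variation at most $2$. By (3), these functions satisfy (4) with $q=1$ and constant $C/\min_T\hat P(t-,T)$. Lemma 8 shows that there are finitely many atoms, and (3) gives the linear independence.

Conversely, suppose $S,H_1,\dots,H_n$ are linearly independent. By continuity and density of $J$, the vectors $(S(T),H_1(T),\dots,H_n(T))$, $T\in J$, span $\mathbb R^{n+1}$. Lemma 6(c) applies with $\mathcal K=\ell^1$. For $Q=P$, this converse is [1, Theorem 4.8]. ∎

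## 5. Proof of Theorem 3

The implication (ii)⇒(i) is immediate.

**(i)⇒(iii).** By Theorem 1, $\nu$ is finite and purely atomic. Fix $z$ at which Corollary 2(a) holds and $\sum\nu_iV_i<\infty$; the latter holds a.e. in a BZ model. The counting bound gives $\sum_ie^{-4V_i}<\infty$. Applying $\log s\le s$ to $s=e^{-4V_i}/\nu_i$ gives
$$
\nu_i\log(1/\nu_i)\le4\nu_iV_i+e^{-4V_i}.
$$
The right side is summable, and $\nu_i<1$ for all but finitely many $i$. This proves (iii).

**(iii)⇒(ii).** Choose a smooth even function $\chi$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac14,\infty)$. Put
$$
\chi_i(s)=\chi\big(4^i(s-\tfrac12)\big)\quad(i\ge0),\qquad b_i=\chi_{i-1}-\chi_i\quad(i\ge1).
$$
Each $b_i$ is supported in $[\frac14,\frac34]$. On each side of $\frac12$, it rises monotonically from $0$ to $1$ and returns monotonically to $0$. On the interval
$$
I_i=\big[\tfrac12+\tfrac14\,4^{-i},\ \tfrac12+\tfrac12\,4^{-i}\big]
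$$
we have $b_i=1$ and $b_j=0$ for $j\ne i$.

Let $B=\chi_0$ if there are infinitely many atoms, and $B=\chi_0-\chi_n$ if there are $n$. Summing over the atoms,
$$
\sum_ib_i(s)=B(s)\qquad\text{for }s\ne\tfrac12. \tag{8}
$$
Also choose a smooth $\zeta$, supported in $(\frac34,1)$ and equal to $1$ on a nondegenerate interval $I_0$.

For $t<T^*$, put $s=s(t,T)=(T-t)^+/(T^*-t)$ and define
$$
G(t,x_i,T)=\log\Big(1+\frac{b_i(s)}{\nu_i}\Big),\qquad S=(T^*-t)\zeta(s),\qquad A=-\tfrac12S^2-B(s).
$$
Set $G=0$ off the atoms. Take $f(0,\cdot)=0$ and
$$
\gamma=-\partial_TG,\qquad \sigma=-\partial_TS,\qquad \alpha=-\partial_TA .
$$
These coefficients vanish for $T<t$. The function $\sigma$ is bounded, $\int_I|\alpha|\,dT$ is bounded in $t$, and $V_i=4\log(1+1/\nu_i)$. By (iii), $\sum\nu_iV_i<\infty$. So the integrability conditions of a BZ model hold.

The HJM price equation [1, Section 3] reads
$$
\frac{d\hat P(t,T)}{\hat P(t-,T)}=\big(A+\tfrac12S^2\big)dt+S\,dW+\int H\,N(dt,dx).
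$$
Here $H_i=b_i(s)/\nu_i$. By (8), $A+\frac12S^2+\int H\,d\nu=0$ unless $s=\frac12$. For each fixed $T$, this excludes at most the single time $t=2T-T^*$. Hence (1) holds with $Q=P$ for every $T$.

Finally, fix $t<T^*$ and choose $T_i\in J$ with $s(t,T_i)\in I_i$, for $i\ge0$. For $(\phi,\psi)\in\mathbb R\times L^1(\nu)$, the portfolio
$$
\mu=\frac{\phi}{T^*-t}\,\delta_{T_0}+\sum_{i\ge1}\nu_i\psi(x_i)\,\delta_{T_i}
$$
belongs to $\ell^1(J)$ and has exposure $(\phi,\psi)$. Lemma 6(c) completes the proof. ∎

**Remark.** One may prefer the drift identity to hold at every $(t,T)$. This can be arranged while keeping $(\ell^1,p)$-completeness for all $p>1$. With infinitely many atoms, put $r_i=\sum_{j\ge i}\nu_j$ and $\eta_i=1/\log(er_1/r_i)$, so that $\eta_i\downarrow0$. Replace $b_i$ by $\eta_ib_i$, and $B$ by the absolutely continuous function
$$
\sum_i\eta_ib_i=\chi_0-\sum_i(\eta_i-\eta_{i+1})\chi_i .
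$$
The portfolio weights become $\nu_i\psi(x_i)/\eta_i$. They are summable for $\psi\in L^p(\nu)$ by Hölder's inequality, since $\sum\nu_i\eta_i^{-q}\le\int_0^{r_1}\log^q(er_1/r)\,dr<\infty$.

## 6. Proof of Theorem 4

### Necessity

By Theorem 1, $\nu$ is finite and purely atomic. Fix $z$ at which (3) holds for both $p$ and $\infty$. Since $V=|x|\int|\sigma|\,dT$, Corollary 2(a) shows that $\Lambda$ has finitely many points in each bounded set. We treat the sign $+$; the other sign is symmetric.

Let $x\in\Lambda_+$. By Lemma 7(a), there is a measure $\mu$ with $\|\mu\|\le C\nu_x^{1/p}$ and
$$
\langle\mu,e^{yU}-1\rangle=1_{\{y=x\}}\qquad(y\in\Lambda).
$$
The entire function $F(w)=e^{-u_+w}\langle\mu,e^{wU}-1\rangle$ is bounded by $2C\nu_x^{1/p}$ on $\operatorname{Re}w\ge0$. It vanishes on $\Lambda_+\setminus\{x\}$, and $F(x)=e^{-u_+x}$.

By the Schwarz lemma, dividing $F$ by finitely many distinct Blaschke factors $(w-y)/(w+y)$, with $y\in\Lambda_+\setminus\{x\}$, preserves this bound. Evaluating at $x$ and passing to the limit gives
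$$
e^{-u_+x}\le2C\,\nu_x^{1/p}D(x). \tag{9}
$$
In particular $D(x)>0$. Its factors with $y>x$ equal $1-2x/(x+y)$, so $\sum_{y\in\Lambda_+}1/y<\infty$. Together with the other sign, this proves (M). If $+$ is active, taking logarithms in (9) gives $u_+\ge c_+(p)$.

Suppose that $u_+=0$, so that $U(I)=[-u_-,0]$. On this interval, the functions $e^{xu}-1$, $x\in\Lambda_+$, vanish at $0$ and have variation at most $1$. By (3), they satisfy (4) with $q=1$. Lemma 8 shows that $\Lambda_+$ is finite. This proves (a).

### Two lemmas on exponential sums

Assume $\sum_{x\in\Lambda}1/|x|<\infty$. Let $\mathcal E$ be the space of finite real sums
$$
g(u)=k_0+k_1u+\sum_{x\in\Lambda}g_xe^{xu}.
$$
It is invariant under translations.

**Lemma 9.** *For every $\varepsilon>0$ there is $K=K(\varepsilon,\Lambda)$ such that, for all $g\in\mathcal E$, $u\in\mathbb R$ and $x\in\Lambda$,*
$$
|k_1|\le K\|g\|_{[u-\varepsilon,u+\varepsilon]},\qquad |g_x|\le\frac{Ke^{-xu}}{D(x)}\|g\|_{[u-\varepsilon,u+\varepsilon]}, \tag{10}
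$$
$$
|g''(u)|\le K\|g\|_{[u-3\varepsilon,u+3\varepsilon]}. \tag{11}
$$

*Proof.* The constant $K$ may change from line to line. Let
$$
\operatorname{sh}w=\frac{\sinh w}{w}=\prod_{n\ge1}\Big(1+\frac{w^2}{\pi^2n^2}\Big).
$$
Choose positive numbers $a_0$ and $a_y$ ($y\in\Lambda$) such that $a_y=2/|y|$ for all but finitely many $y$, and $3a_0+\sum_ya_y\le\varepsilon/4$. For $\Lambda'\subset\Lambda$, define the entire function
$$
\Pi_{\Lambda'}(w)=\operatorname{sh}(a_0w)^3\prod_{y\in\Lambda'}\Big(1-\frac wy\Big)\operatorname{sh}(a_yw).
$$
We have $|\operatorname{sh}w|\le e^{|w|}$ and $\sum_y\log(1+|w|/|y|)=o(|w|)$. Hence $|\Pi_{\Lambda'}(w)|\le Ke^{\varepsilon|w|/2}$.

Each factor of the product over $y$ is bounded on the imaginary axis. If $a_y=2/|y|$, its squared modulus at $w=isy$ is
$$
(1+s^2)\frac{\sin^2s\,\cos^2s}{s^2}\le\cos^2s+\sin^2s=1 .
$$
Thus $|\Pi_{\Lambda'}(i\xi)|\le K(1+|\xi|)^{-3}$, uniformly in $\Lambda'$.

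By the Paley–Wiener and Plancherel theorems, each of the functions
$$
w\Pi_\Lambda(w),\qquad w^2\Pi_{\Lambda\setminus\{x\}}(w),\qquad F(w):=w^2\Pi_\Lambda(w)\Pi_\Lambda(-w)
$$
has the form $\int_{-\varepsilon}^{\varepsilon}\kappa(v)e^{wv}dv$, with $\|\kappa\|_{L^1}\le K$ uniformly in $x$.

For the first kernel, $\int\kappa(v)g(u+v)dv=k_1$. For the second, the same integral equals $g_xe^{xu}x^2\Pi_{\Lambda\setminus\{x\}}(x)$. Now $\operatorname{sh}\ge1$ on $\mathbb R$. Moreover $|1-x/y|\ge1$ if $xy<0$, and $|1-x/y|\ge|x-y|/|x+y|$ if $xy>0$. Hence $|\Pi_{\Lambda\setminus\{x\}}(x)|\ge D(x)$. Since $\inf_\Lambda|x|>0$, this proves (10).

For (11), let $\kappa$ be the kernel of $F$. Since $F$ vanishes on $\Lambda$ and to second order at $0$, termwise integration gives
$$
\int_{-\varepsilon}^{\varepsilon}\kappa(v)\int_0^ve^{w(v-s)}g(s)\,ds\,dv=F(w)R(w),\qquad R(w)=\frac{k_0}w+\frac{k_1}{w^2}+\sum_x\frac{g_x}{w-x}.
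$$
The function $F(w)/w^2$ is a product of factors $1+cw^2$ with $c$ real. So $|F(w)|\ge|w|^2$ on the two diagonals $\{w^2\in i\mathbb R\}$. On these diagonals we therefore have
$$
|w^2R(w)|\le Ke^{\varepsilon|\operatorname{Re}w|}\|g\|_{[-\varepsilon,\varepsilon]} .
$$

Put $g_\pm(u)=\sum_{x\in\Lambda_\pm}g_xe^{xu}$. The rational function $w^2R(w)$ is regular at $0$ and has residue $x^2g_x$ at $x$. Integrate $w^2R(w)e^{-2\varepsilon w}$ around the sector $|\arg w|\le\pi/4$. The contribution of large arcs tends to zero, so
$$
|g_+''(-2\varepsilon)|\le K\|g\|_{[-\varepsilon,\varepsilon]}.
$$
The opposite sector, with the factor $e^{2\varepsilon w}$, gives the same bound for $|g_-''(2\varepsilon)|$. Apply these two bounds to $g(\cdot+u+2\varepsilon)$ and $g(\cdot+u-2\varepsilon)$ respectively. Since $g''=g_+''+g_-''$, this gives (11). ∎

The next lemma converts measure-valued hedges into summable ones.

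**Lemma 10.** *Let $l<r$, and let $E$ be a countable dense subset of $[l,r]$ containing $l$ and $r$. Every linear functional $\lambda$ on $\mathcal E$ that is bounded for $\|\cdot\|_{[l,r]}$ has the form*
$$
\lambda(g)=\sum_{u\in E}\vartheta_ug(u),\qquad\sum_{u\in E}|\vartheta_u|<\infty .
$$

*Proof.* By (11), the functions in the unit ball of $\mathcal E$ have uniformly bounded second derivatives on each compact subinterval of $(l,r)$. Being also bounded by $1$, they are uniformly Lipschitz there.

By Hahn–Banach, $\lambda$ is represented by a measure $\vartheta$ on $[l,r]$ with $\|\vartheta\|=\|\lambda\|$. Choose a nondegenerate compact interval $I'\subset(l,r)$ with $|\vartheta|((l,r)\setminus I')\le\|\lambda\|/4$. Partition $I'$ into finitely many nondegenerate intervals, on each of which every function in the unit ball oscillates by at most $1/4$.

Keep the masses of $\vartheta$ at $l$ and $r$, discard the mass on $(l,r)\setminus I'$, and move the mass of each small interval to a point of $E$ inside it. This gives a measure $\vartheta^1$ with finite support in $E$ such that
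$$
\|\vartheta^1\|\le\|\lambda\|,\qquad\|\lambda-\vartheta^1\|_{\mathcal E^*}\le\|\lambda\|/2 .
$$
Repeat the construction with $\lambda-\vartheta^1$, and so on. The resulting series converges in $\ell^1(E)$ and represents $\lambda$. ∎

### Sufficiency

Fix $z$ at which the strict inequalities of (b) hold. At least one sign is active, so $U(I)=[-u_-,u_+]$ is a nondegenerate interval. The set $U(J)$ is dense in it. Choose $l<r$ in $U(J)$ and $0<\varepsilon<(r-l)/2$ such that
$$
r-\varepsilon>c_+(p)\ \text{ if $+$ is active},\qquad -l-\varepsilon>c_-(p)\ \text{ if $-$ is active}.
$$

Given $(\phi,\psi)\in\mathbb R\times L^p(\nu)$, define a functional on $\mathcal E$ by
$$
\lambda(g)=k_1\phi/\varsigma+\sum_xg_x\psi(x),
$$
omitting the first term if $\varsigma=0$. We have $|\psi(x)|\le\nu_x^{-1/p}\|\psi\|_{L^p(\nu)}$. Apply (10) with $u=r-\varepsilon$ for $x>0$, and with $u=l+\varepsilon$ for $x<0$. By the definition of $c_\pm(p)$, there is $\eta>0$ such that
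$$
|g_x\psi(x)|\le Ke^{-\eta|x|}\,\|\psi\|_{L^p(\nu)}\,\|g\|_{[l,r]}
$$
for all $g\in\mathcal E$ and all $x$ outside a fixed finite set. The remaining terms are bounded by (10), and $\sum_xe^{-\eta|x|}<\infty$ by (M). Hence $\lambda$ is bounded for $\|\cdot\|_{[l,r]}$.

Apply Lemma 10 with $E=U(J)\cap[l,r]$. For each $u\in E$ choose $T_u\in J$ with $U(T_u)=u$, and put $\mu=\sum_u\vartheta_u\delta_{T_u}\in\ell^1(J)$. Then
$$
\langle\mu,S\rangle=\lambda(\varsigma u)=\phi,\qquad\langle\mu,H(z,x,\cdot)\rangle=\lambda(e^{xu}-1)=\psi(x)\quad(x\in\Lambda).
$$
By Lemma 6(c), the market is $(\ell^1,p)$-complete. ∎
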